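\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\wt}{\widetilde}
\newcommand{\diff}{\,\mathrm{d}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lip}{Lip}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation*}{Notation}

\title{A short proof of rates for maps and flows in the multidimensional weak invariance principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

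\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Paviato's rates of convergence to $N$-dimensional Brownian motion for nonuniformly expanding and hyperbolic systems. One argument covers maps and flows, the Wasserstein and Prokhorov metrics, and every dimension. It rests on an explicit coupling, built from rotations of Gaussian vectors, which replaces the Skorokhod embedding. It also extends the Prokhorov rates to all $N$ and improves the Wasserstein rate.
\end{abstract}

\section{Introduction}

The rescaled Birkhoff sums of a regular observable over a chaotic system converge in law to Brownian motion. This weak invariance principle (WIP) goes back to~\cite{HK} for expanding interval maps and to~\cite{DP} for uniformly hyperbolic flows. It also holds for systems modelled by Young towers~\cite{Y98,Y99,MN}. We study the speed of convergence. This depends on the order $p>2$ of the system, which is the number of finite moments of its return time.

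For scalar observables of maps, Antoniou and Melbourne~\cite{AM} found rates in the Prokhorov metric, and Wasserstein rates followed in~\cite{LiuW,DMR}. Paviato~\cite{Pav} treated $\R^N$-valued observables and flows. He proved the $1$-Wasserstein rate
\[
n^{-\frac{p-2}{2p}}(\log n)^{\frac{p-1}{2p}}\qquad\text{for } p\in(2,3),\ N\ge1.
\]
For $N=1$ he proved the Prokhorov rates $n^{-(p-2)/(4p)}$ when $p<\infty$ and $n^{-1/4}(\log n)^{3/4}$ when $p=\infty$. His argument develops two martingale-coboundary decompositions for semiflows and feeds them into three different approximation theorems~\cite{CDM,Cou,Kub}. For invertible flows it then modifies both the roof function and the observable.

Later, Melbourne and Wang~\cite{MW} combined these decompositions with the Skorokhod embedding to sharpen the scalar Wasserstein rates. Fleming-V\'azquez~\cite{FV} obtained multidimensional rates for maps, with exponent tending to $1/4$ as $p\to\infty$, from blocking and the G\"otze--Zaitsev coupling. Starting from the same coupling, Li and Wu~\cite{LiWu} built a multiscale transport. It yields the optimal almost sure error $o(n^{1/p})$ for maps and flows coded by towers, and Wasserstein bounds for maps with exponential tails.

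Our aim is a simple proof of all the rates in~\cite{Pav}. We do not try to pass the exponent $1/4$, as~\cite{LiWu} does. The proof nevertheless gives somewhat more than~\cite{Pav}: the Prokhorov rates hold for every $N$, and the Wasserstein rate keeps improving until it reaches $n^{-1/4}(\log n)^{1/2}$ at $p=4$.

As an example, take the intermittent map of~\cite{LSV} with parameter $\gamma\in(0,\frac12)$, or a H\"older suspension of it. These systems have every order $p<1/\gamma$. In any dimension, we obtain the Wasserstein rate $n^{-1/4}(\log n)^{1/2}$ for $\gamma<\frac14$, and $n^{-1/2+\gamma+\epsilon}$ with any $\epsilon>0$ for $\gamma\ge\frac14$.

The main step is Lemma~\ref{lem:rotation}. In dimension one, a continuous martingale is a time-changed Brownian motion. So if its quadratic variation stays within $D$ of a linear function up to time $n$, then it stays within about $\sqrt{D\log n}$ of a Brownian motion. Vector martingales admit no such embedding in general~\cite{MP}, but we show that the estimate survives. We keep the difference of the two processes in a Gaussian ``reservoir''. At each step a Brownian increment enters the reservoir, and a rotation extracts the next martingale increment. The dynamics is then needed only on the induced Gibbs-Markov map. Besides textbook probability, we quote the basic properties of its transfer operator and two classical martingale moment inequalities. We quote no Gaussian approximation theorem.

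The closest earlier idea is that of completing a martingale by a Gaussian vector which carries the missing covariance. It is classical~\cite{Dvo}, and is used for vectors at a single terminal time in~\cite{BO,CMU,Erc}. Lemma~\ref{lem:rotation} performs such a completion at all times consistently. It was suggested by the conditionally Gaussian filter~\cite{LS}, and we do not know of an earlier statement of it. Stochastic integral representations were used for the multidimensional central limit theorem in~\cite{EMZ}. The other ingredients are standard and are credited where they appear.

Section~\ref{sec:setup} states the results for expanding maps and semiflows. Section~\ref{sec:mart} constructs the coupling, and Section~\ref{sec:GM} applies it to Gibbs-Markov maps. Section~\ref{sec:rates} deduces the rates in discrete and continuous time together. Section~\ref{sec:hyp} covers hyperbolic flows.

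\begin{notation*}
We write $|\cdot|$ for the Euclidean norm of a vector or matrix, $\|\cdot\|_s$ for the $L^s$ norm, and $\|\cdot\|_{C^\eta}$ for the sum of the sup norm and the $\eta$-H\"older constant. Throughout, $n\ge2$ is an integer and
\[
2\le q\le 2+\log n .
\]
The relation $a\ll b$ means $a\le Cb$, where $C$ depends neither on $n$ nor on the moment exponents $q$ and $s$.
\end{notation*}

\section{Setup and main results}\label{sec:setup}

This section fixes the metrics and the systems, following~\cite{Pav}, and states the rates.

\subsection{Metrics for probability measures}

For random elements $\xi,\xi'$ of a Polish space with metric $d$, define
\begin{align*}
\cW(\xi,\xi')&=\textstyle\sup_{\Lip f\le1}|\E f(\xi)-\E f(\xi')|,\\
\Pi(\xi,\xi')&=\inf\{\epsilon>0:\mathbb P(\xi\in A)\le\mathbb P(\xi'\in A^\epsilon)+\epsilon\text{ for all Borel }A\},
\end{align*}
where $A^\epsilon$ is the $\epsilon$-neighbourhood of $A$. These are the $1$-Wasserstein and Prokhorov metrics. Let $\cW_q(\xi,\xi')$ be the minimum of $\|d(\xi,\xi')\|_q$ over all couplings. Couplings with a common marginal can be glued, so $\cW_q$ satisfies the triangle inequality~\cite{Vil}. By Jensen's and Markov's inequalities,
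\begin{equation}\label{eq:metrics}
\cW\le\cW_q,\qquad \Pi\le\cW_q^{q/(q+1)}.
\end{equation}
Also, $\Pi$ is at most the total variation distance. Paths and finite sequences carry the uniform distance. We write $\cW_q^n$ for the $\cW_q$ distance between two processes sampled at the times $0,1,\dots,n$.

\subsection{Nonuniformly expanding maps}

Let $T$ be a nonsingular ergodic map of a bounded metric space $(X,d)$ with Borel probability $\rho$. Let $Y\subset X$ have positive measure and an at most countable partition $\{Y_j\}$. Let $\tau\colon Y\to\{1,2,\dots\}$ be constant on each $Y_j$ and such that $F=T^\tau$ maps $Y$ to $Y$. We call $T$ \emph{nonuniformly expanding of order $p$} if $\tau\in L^p$ and there are $\lambda>1$, $\eta\in(0,1]$, $C\ge1$ such that for all $j$ and $y,y'\in Y_j$:
\begin{enumerate}[(a)]
\item $F\colon Y_j\to Y$ is a measure-theoretic bijection;
\item $d(Fy,Fy')\ge\lambda d(y,y')$;
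\item $d(T^\ell y,T^\ell y')\le Cd(Fy,Fy')$ for $0\le\ell<\tau(y)$;
\item $J_\rho=\mathrm d\rho/\mathrm d(\rho\circ F)$ satisfies $|\log J_\rho(y)-\log J_\rho(y')|\le Cd(Fy,Fy')^\eta$.
\end{enumerate}
Conditions (a), (b), (d) say that $F$ is a full-branch \emph{Gibbs-Markov map}. It preserves a probability $\mu$ with bounded density, so $\tau\in L^p(\mu)$. All our spaces are bounded, so we may decrease $\eta$ whenever convenient.

\subsection{Nonuniformly expanding semiflows}\label{subsec:semi}

Let $\Psi_t$ be a semiflow on a bounded metric space $(M,d)$. Assume that $t\mapsto\Psi_tx$ is Lipschitz uniformly in $x$, and that $\Lip\Psi_t\le C$ for $t\in[0,1]$. Suppose that the first return time $r$ to some Borel set $X\subset M$ is H\"older and satisfies $r\ge1$. The semiflow is \emph{nonuniformly expanding of order $p$} if the return map $Tx=\Psi_{r(x)}x$ is.

We include maps in this notation by setting $M=X$, $r\equiv1$ and $\Psi_t=T^{\lfloor t\rfloor}$. In both cases let
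\[
\textstyle\phi=\sum_{\ell<\tau}r\circ T^\ell,\qquad\bar\phi=\int_Y\phi\diff\mu .
\]
Then $1\le\phi\le\|r\|_\infty\tau$ and $\Psi_{\phi(y)+t}y=\Psi_tFy$. The invariant measure $\mu_M$ is given by
\begin{equation}\label{eq:measure}
\int_Mg\diff\mu_M=\frac1{\bar\phi}\int_Y\int_0^{\phi(y)}g(\Psi_ty)\diff t\diff\mu(y).
\end{equation}
For a map, this is the absolutely continuous invariant probability~\cite{Y99}. For a semiflow, it is the suspension of that measure.

\subsection{Rates in the WIP for maps and semiflows}

Fix $p\in(2,\infty]$, $N\ge1$ and a H\"older observable $v\colon M\to\R^N$ with $\int v\diff\mu_M=0$. On $(M,\mu_M)$ define
\[
W_n(t)=\frac1{\sqrt n}\int_0^{nt}v\circ\Psi_s\diff s,\qquad t\in[0,1].
\]
For a map, $W_n$ is the linear interpolation of the normalised Birkhoff sums. Let $W$ be the Brownian motion, possibly degenerate, to which $W_n$ converges weakly. Our proof also establishes this convergence.

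\begin{theorem}\label{thm:W}
For a nonuniformly expanding map or semiflow of order $p$, there is $C>0$ such that for all $n\ge2$,
\[
\cW(W_n,W)\le C\begin{cases}n^{-\frac{p-2}{2p}}(\log n)^{\frac{p-2}{p}}&p\in(2,4],\\ n^{-1/4}(\log n)^{1/2}&p\in(4,\infty].\end{cases}
\]
\end{theorem}

\begin{theorem}\label{thm:P}
In the same setting, there is $C>0$ such that for all $n\ge2$,
\[
\Pi(W_n,W)\le C\begin{cases}n^{-\frac{p-2}{4p}}&p\in(2,\infty),\\ n^{-1/4}(\log n)^{3/4}&p=\infty.\end{cases}
\]
\end{theorem}

\begin{remark}
Since $\frac{p-2}p<\frac{p-1}{2p}$ for $p<3$, Theorem~\ref{thm:W} contains \cite[Theorems~2.3 and~2.8]{Pav}. The case $N=1$ of Theorem~\ref{thm:P} is \cite[Theorems~2.5 and~2.9]{Pav}. Theorem~\ref{thm:hyp} below contains \cite[Theorem~6.3]{Pav}.
\end{remark}

\section{Rates for martingales}\label{sec:mart}

In this section $W$ is a Brownian motion in $\R^N$ with an arbitrary covariance $\Sigma\succeq0$. Implied constants depend only on $N$.

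\subsection{Moment estimates}

We use two classical inequalities, valid for all $s\ge2$. Let $Z$ be a continuous martingale in $\R^N$ with $Z(0)=0$ and covariation matrix $\langle Z\rangle$. The Burkholder--Davis--Gundy inequalities~\cite{Dav,BY} state that
\begin{equation}\label{eq:BDG}
\Bigl\|\sup_{t'\le t}|Z(t')|\Bigr\|_s\ll\sqrt s\,\|\tr\langle Z\rangle_t\|_{s/2}^{1/2},
\qquad
\|\tr\langle Z\rangle_t\|_{s/2}^{1/2}\ll\sqrt s\,\|Z(t)\|_s .
\end{equation}
Let $e_1,\dots,e_n$ be martingale differences in a Euclidean space, with filtration $(\cF_j)$. The Rosenthal--Burkholder inequality \cite{Hit}, \cite[Theorem~4.1]{Pin} states that
\begin{equation}\label{eq:Ros}
\Bigl\|\max_{k\le n}\Bigl|\sum_{j\le k}e_j\Bigr|\Bigr\|_s\ll\sqrt s\,\Bigl\|\sum_{j\le n}\E[|e_j|^2|\cF_{j-1}]\Bigr\|_{s/2}^{1/2}+s\Bigl\|\max_{j\le n}|e_j|\Bigr\|_s .
\end{equation}
The growth of the constants in $s$ matters only for the case $p=\infty$ of Theorem~\ref{thm:P}. We also use the trivial bound
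\begin{equation}\label{eq:max}
\textstyle\|\max_{i\le k}|\xi_i|\|_s\le k^{1/s}\max_{i\le k}\|\xi_i\|_s .
\end{equation}

\begin{proposition}\label{prop:moments}
\begin{enumerate}[(a)]
\item If $\|\E[|e_j|^2|\cF_{j-1}]\|_{q/2}\le a^2$ and $\|e_j\|_q\le qa$ for all $j$, then $\|\max_{k\le n}|\sum_{j\le k}e_j|\|_q\ll a\sqrt{qn}$. In particular, one may take $a=\max_j\|e_j\|_q$.
\item If at most $(n+1)^2$ random variables satisfy $\|\xi_i\|_s\le a\sqrt s$ for all $s\ge2$, then $\|\max_i|\xi_i|\|_{2q}\ll a\sqrt{\log n}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) By \eqref{eq:Ros} and \eqref{eq:max}, the norm is $\ll a\sqrt{qn}\,(1+q^{3/2}n^{1/q-1/2})$. The term $q^{3/2}n^{1/q-1/2}$ is at most $8$ if $q\le4$, and at most $(2+\log n)^{3/2}n^{-1/4}\ll1$ otherwise. (b) Apply \eqref{eq:max} with $s=4+2\log n\ge2q$.
\end{proof}

\subsection{Coupling by rotations}

\begin{lemma}\label{lem:rotation}
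Let $Z$ be an $\R^N$-valued martingale in the filtration of a standard $N$-dimensional Brownian motion $B$, with $Z(0)=0$ and $Z(n)\in L^{2q}$. Let $D=\sup_{t\le n}|\langle Z\rangle_t-t\Sigma|$. Then
\[
\cW_q^n(Z,W)\ll\sqrt{\log n}\,\|D\|_q^{1/2}.
\]
\end{lemma}

\begin{proof}
\emph{Reduction to Gaussian steps.} By It\^o's representation theorem, $Z=\int\sigma\diff B$ with $\sigma$ predictable. By \eqref{eq:BDG}, $\sigma\in L^{2q}(\mathbb P;L^2[0,n])$. Call $\sigma$ \emph{simple} if, for some dyadic mesh $h$, it equals $h^{-1/2}\sigma_i$ on $((i-1)h,ih]$, where $\sigma_i$ is a bounded Borel function of $\xi_1,\dots,\xi_{i-1}$ and
\[
\xi_i=h^{-1/2}\bigl(B(ih)-B((i-1)h)\bigr).
\]
Simple processes form an algebra that generates the predictable $\sigma$-field up to null sets. They are therefore dense among the predictable processes in $L^{2q}(\mathbb P;L^2[0,n])$. Convergence of $\sigma$ in this space gives convergence of $(Z(k))_{k\le n}$ in $L^{2q}$, by \eqref{eq:BDG}, and of $D$ in $L^q$, by Cauchy--Schwarz. So it suffices to treat simple $\sigma$, with a constant independent of $h$. In that case $Z(ih)=\sum_{l\le i}\sigma_l\xi_l$.

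\emph{The reservoir.} For $0\le i\le n/h$, set
\[
R_i=\sum_{l\le i}\sigma_l\sigma_l^T-ih\Sigma,\qquad D_i=\max_{l\le i}|R_l|,\qquad A_i=D_iI-R_i .
\]
These are functions of $\xi_1,\dots,\xi_{i-1}$. We have $A_0=0$, $0\preceq A_i\preceq2D_iI$ and
\[
A_{i-1}+h\Sigma+(D_i-D_{i-1})I=\sigma_i\sigma_i^T+A_i .
\]
This identity says that the $N\times3N$ matrices
\[
G_i=\bigl(A_{i-1}^{1/2}\ \big|\ (h\Sigma)^{1/2}\ \big|\ (D_i-D_{i-1})^{1/2}I\bigr),\qquad
H_i=\bigl(\sigma_i\ \big|\ A_i^{1/2}\ \big|\ 0\bigr)
\]
satisfy $G_iG_i^T=H_iH_i^T$. Their rows thus have the same inner products, so $G_i=H_iO_i$ for some orthogonal $3N\times3N$ matrix $O_i$. The Gram--Schmidt process, applied to each set of rows followed by the standard basis, gives $O_i$ as a Borel function of $\xi_1,\dots,\xi_{i-1}$.

\emph{The coupling.} We now rebuild the $\xi_i$ on another probability space. Take a standard Gaussian vector $\zeta_0\in\R^N$ and standard Brownian motions $B',B''$ in $\R^N$, all independent. Let $z_i',z_i''$ be their normalised increments on the grid, and let $W=\Sigma^{1/2}B'$. Define $\xi_i,\zeta_i\in\R^N$ recursively by
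\begin{equation}\label{eq:rotate}
\begin{pmatrix}\xi_i\\ \zeta_i\\ *\end{pmatrix}=O_i(\xi_1,\dots,\xi_{i-1})\begin{pmatrix}\zeta_{i-1}\\ z_i'\\ z_i''\end{pmatrix},
\end{equation}
discarding the last block.

We claim that $\xi_1,\dots,\xi_i,\zeta_i$ are independent standard Gaussian vectors. Assume this for $i-1$. Conditionally on $\xi_1,\dots,\xi_{i-1}$, the vector $(\zeta_{i-1},z_i',z_i'')$ is standard Gaussian and $O_i$ is a fixed orthogonal matrix. Hence the left side of \eqref{eq:rotate} is conditionally standard Gaussian, which proves the claim. In particular, $Z(ih)=\sum_{l\le i}\sigma_l\xi_l$ and $D_*=D_{n/h}$ have their original laws, and $\|D_*\|_q\le\|D\|_q$.

Multiplying \eqref{eq:rotate} by $H_i$ gives
\[
\sigma_i\xi_i+A_i^{1/2}\zeta_i=A_{i-1}^{1/2}\zeta_{i-1}+(h\Sigma)^{1/2}z_i'+(D_i-D_{i-1})^{1/2}z_i''.
\]
The sum over $i$ telescopes, and we obtain
\[
W(ih)-Z(ih)=A_i^{1/2}\zeta_i-K_i,\qquad K_i=\sum_{l\le i}(D_l-D_{l-1})^{1/2}z_l''.
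\]

\emph{The error.} The sequence $K_i$ samples a stochastic integral against $B''$ whose total covariation is $D_*I$. So \eqref{eq:BDG} gives $\|\max_i|K_i|\|_q\ll\sqrt q\,\|D\|_q^{1/2}$, and $q\ll\log n$. The other term is needed only at the integer times $k=ih$. By H\"older's inequality and Proposition~\ref{prop:moments}(b),
\[
\Bigl\|\max_{k\le n}|A_{k/h}^{1/2}\zeta_{k/h}|\Bigr\|_q\le\|2D_*\|_q^{1/2}\Bigl\|\max_{k\le n}|\zeta_{k/h}|\Bigr\|_{2q}\ll\sqrt{\log n}\,\|D\|_q^{1/2}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:mart}
Let $d_1,\dots,d_n$ be $\R^N$-valued martingale differences with $\|d_j\|_{2q}\le\delta$. Let $Z_k=\sum_{j\le k}d_j$ and $Q=\max_{k\le n}|\sum_{j\le k}d_jd_j^T-k\Sigma|$. Then
\[
\cW_q^n(Z,W)\ll\sqrt{\log n}\,\bigl(\|Q\|_q+\delta^2\sqrt{qn}\bigr)^{1/2}.
\]
\end{theorem}

\begin{proof}
Only the law of $(d_j)$ matters. So we may take a standard Brownian motion $B$, with filtration $(\cF_t)$, and sample $d_j$ from its conditional law given $d_1,\dots,d_{j-1}$, using $B(j)-B(j-1)$ as the source of randomness. Then $d_j$ is $\cF_j$-measurable and $\E[d_j|\cF_{j-1}]=0$. The continuous martingale $Z(t)=\E[Z_n|\cF_t]$ therefore interpolates $(Z_k)$.

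Let $\Gamma_j=\langle Z\rangle_j-\langle Z\rangle_{j-1}$ and $e_j=\Gamma_j-d_jd_j^T$. The $e_j$ are martingale differences with $|e_j|\le\tr\Gamma_j+|d_j|^2$. Apply the second inequality in \eqref{eq:BDG} to $1_A\,(Z(t)-Z(j-1))$, where $A\in\cF_{j-1}$ and $t\in[j-1,j]$. With $s=2q$ and $s=4$ respectively, it gives
\[
\|e_j\|_q\ll q\delta^2,\qquad \E[|e_j|^2|\cF_{j-1}]\ll\E[|d_j|^4|\cF_{j-1}].
\]
The last conditional expectation has $L^{q/2}$ norm at most $\delta^4$. By Proposition~\ref{prop:moments}(a), the matrices $R(t)=\langle Z\rangle_t-t\Sigma$ satisfy
\[
\Bigl\|\max_{k\le n}|R(k)|\Bigr\|_q\ll\|Q\|_q+\delta^2\sqrt{qn}.
\]
For $t\in[k-1,k]$ we have $R(k-1)-\Sigma\preceq R(t)\preceq R(k)+\Sigma$. Also $|\Sigma|\le Q+|d_1|^2$. So the same bound holds for $\|\sup_{t\le n}|R(t)|\|_q$, and Lemma~\ref{lem:rotation} applies.
\end{proof}

\section{Rates for Gibbs-Markov maps}\label{sec:GM}

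Here we apply Theorem~\ref{thm:mart} to a full-branch Gibbs-Markov map $F\colon Y\to Y$ with invariant probability $\mu$. For a function $V$ on $Y$, write $V_k=\sum_{j<k}V\circ F^j$.

\subsection{Approximation via martingales}

The transfer operator of $F$ is $(PV)(y)=\sum_jJ(y_j)V(y_j)$, where $y_j$ is the preimage of $y$ in $Y_j$. We use the following standard facts~\cite{AD}. For $y,y'\in Y_j$,
\begin{equation}\label{eq:J}
0\le J(y)\ll\mu(Y_j),\qquad|J(y)-J(y')|\ll\mu(Y_j)\,d(Fy,Fy')^\eta.
\end{equation}
Moreover, there is $c>0$ such that $\|P^kw\|_{C^\eta}\ll e^{-ck}\|w\|_{C^\eta}$ whenever $\int w\diff\mu=0$.

For vector-valued $V$, let $[V]$ be the function on $Y$ whose value on $Y_j$ is
\[
\sup_{Y_j}|V|+\sup_{y\ne y'\in Y_j}\frac{|V(y)-V(y')|}{d(Fy,Fy')^\eta}.
\]
Then $[VV^T]\le[V]^2$. For H\"older $w$, both $[w]$ and $[w\circ F]$ are at most $\|w\|_{C^\eta}$. By \eqref{eq:J}, $\|PV\|_{C^\eta}\ll\|[V]\|_1$.

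The next statement is Gordin's decomposition~\cite{Gor}, as used in~\cite{KKM}. In it and in Lemma~\ref{lem:L2q}, constants depend only on $F$, $\eta$ and the dimension.

\begin{proposition}\label{prop:gordin}
To each $V$ with $[V]\in L^1$ one can associate, linearly, a \emph{martingale part} $m$ such that $Pm=0$ and
\[
\textstyle|V_k-k\int V\diff\mu-m_k|\ll\|[V]\|_1,\qquad\|[m]\|_s\ll\|[V]\|_s
\]
for all $k$ and all $s\ge1$. Moreover,
\begin{equation}\label{eq:birk}
\Bigl\|\max_{k\le n}\bigl|V_k-k\textstyle\int V\diff\mu\bigr|\Bigr\|_q\ll\sqrt{qn}\,\|[V]\|_q .
\end{equation}
\end{proposition}

\begin{proof}
Subtract the mean from $V$ and let $w=\sum_{k\ge1}P^kV$, so that $\|w\|_{C^\eta}\ll\|[V]\|_1$. Then $m=V+w-w\circ F$ has the first three properties.

We have $\E[m|F^{-1}\mathcal B]=(Pm)\circ F=0$, where $\mathcal B$ is the Borel $\sigma$-algebra. So $d_j=m\circ F^{n-j}$, $1\le j\le n$, are martingale differences for the filtration $F^{-(n-j)}\mathcal B$. Their partial sums $Z_k$ satisfy
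\begin{equation}\label{eq:reverse}
m_k=Z_n-Z_{n-k}.
\end{equation}
Now \eqref{eq:birk} follows from Proposition~\ref{prop:moments}(a).
\end{proof}

Let $W^V$ denote a Brownian motion with covariance $\Sigma_V=\int mm^T\diff\mu$.

\begin{lemma}\label{lem:L2q}
If $[V]\in L^{2q}$, then $\cW_q^n((m_k),W^V)\ll(qn)^{1/4}\sqrt{\log n}\,\|[V]\|_{2q}$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:mart} to $d_j=m\circ F^{n-j}$, with $\Sigma=\Sigma_V$ and $\delta=\|m\|_{2q}\ll\|[V]\|_{2q}$. Here $Q\le2\max_{k\le n}|(mm^T)_k-k\Sigma_V|$. As in~\cite{KKM}, we regard $mm^T$ as a second observable, and \eqref{eq:birk} gives
\[
\|Q\|_q\ll\sqrt{qn}\,\|[m]^2\|_q\ll\sqrt{qn}\,\|[V]\|_{2q}^2 .
\]
This proves the bound for $(Z_k)$. The time reversal $(x_k)\mapsto(x_n-x_{n-k})$, used in the same way in~\cite{KM}, is $2$-Lipschitz and preserves the law of $(W^V(k))_{k\le n}$. By \eqref{eq:reverse} it sends $(Z_k)$ to $(m_k)$.
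\end{proof}

\subsection{Truncation}

From now on, constants may also depend on $p$ and on the observable. We restrict $q$ further and define an error $\epsilon_n$ as follows:
\begin{equation}\label{eq:eps}
\begin{aligned}
&\text{if }p\in(2,4]:&&q=2,&&\epsilon_n=n^{1/p}(\log n)^{1-2/p};\\
&\text{if }p\in(4,\infty]:&&q\le p/2,&&\epsilon_n=(qn)^{1/4}(\log n)^{1/2}.
\end{aligned}
\end{equation}
In both cases $q\le p$ and $n^{1/p}+(qn)^{1/4}(\log n)^{1/2}\ll\epsilon_n$.

\begin{proposition}\label{prop:GM}
If $\int V\diff\mu=0$ and $[V]\in L^p$, then $\cW_q^n((V_k),W^V)\ll\epsilon_n$.
\end{proposition}

\begin{proof}
Since $V_k-m_k$ is uniformly bounded, we may replace $V_k$ by $m_k$. For $p>4$ the claim is then Lemma~\ref{lem:L2q}.

For $p\le4$ we truncate, as is done for scalar observables in~\cite{CM}. Let $L=(n/\log^2n)^{1/p}$, $V'=V1_{\{[V]\le L\}}$ and $V''=V-V'$. The set $\{[V]\le L\}$ is a union of partition elements, so
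\[
\|[V']\|_4\ll L^{1-p/4},\qquad\|[V'']\|_2\ll L^{1-p/2}.
\]
The martingale parts satisfy $m=m'+m''$. Let $(W',W'')$ be a Brownian motion in $\R^{2N}$ with the same covariance as the random vector $(m',m'')$. Then $W'$ and $W'+W''$ have the laws of $W^{V'}$ and $W^V$. By Doob's inequality and \eqref{eq:reverse}, both $\max_{k\le n}|m_k''|$ and $\max_{k\le n}|W''(k)|$ have $L^2$ norm $\ll\sqrt n\,\|m''\|_2$. Applying Lemma~\ref{lem:L2q} to $V'$, we get
\[
\cW_2^n((m_k),W^V)\ll n^{1/2}L^{1-p/2}+n^{1/4}(\log n)^{1/2}L^{1-p/4}=2\epsilon_n.\qedhere
\]
\end{proof}

\section{Discrete and continuous time rates}\label{sec:rates}

We now pass from $F$ to $\Psi_t$, treating maps and semiflows together as in Subsection~\ref{subsec:semi}.

\subsection{Inducing}

Define $u\colon X\to\R^{N+1}$ by
\[
u(x)=\Bigl(\int_0^{r(x)}v(\Psi_tx)\diff t,\ r(x)\Bigr).
\]
For a map, $u=(v,1)$. For a semiflow, $u$ is H\"older, because $v$ and $r$ are bounded and H\"older and $\Lip\Psi_t$ is bounded for $t\le\|r\|_\infty$. On $Y$, let
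\[
U=\sum_{\ell<\tau}u\circ T^\ell=(V,\phi),\qquad S(t)=\int_0^tv\circ\Psi_s\diff s .
\]
Then $S(\phi_k)=V_k$, and $\int V\diff\mu=0$ by \eqref{eq:measure}. Condition (c) gives $[U]\ll\tau$, so $[U]\in L^p$.

With Section~\ref{sec:hyp} in mind, we use only the following weaker property.
\begin{itemize}
\item[$(\star)$] There is a measure-preserving semiconjugacy $\bar\pi$ from $F$ to a full-branch Gibbs-Markov map such that $U=\bar U\circ\bar\pi+\chi-\chi\circ F$, where $\chi$ is bounded and $[\bar U]\in L^p$.
\end{itemize}
In the expanding case, take $\bar\pi=\mathrm{Id}$ and $\chi=0$. Under $(\star)$, the functions $U$ and $\bar U$ have the same mean, and $U_k-\bar U_k\circ\bar\pi$ is uniformly bounded. So \eqref{eq:birk} and Proposition~\ref{prop:GM} give a Brownian motion $\wt W$, with covariance independent of $n$, such that
\begin{equation}\label{eq:induced}
\Bigl\|\max_{k\le n}\bigl(|V_k|+|\phi_k-k\bar\phi|\bigr)\Bigr\|_q\ll\sqrt{qn},\qquad\cW_q^n((V_k),\wt W)\ll\epsilon_n .
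\end{equation}
Let $W(t)=\wt W(t/\bar\phi)$.

\subsection{Orbits starting in $Y$}

The next lemma is the usual time change~\cite{DP,MT}. We control it through the Brownian modulus of continuity, as in~\cite{LiuW,MW}.

\begin{lemma}\label{lem:time}
The process $S$ on $(Y,\mu)$ can be coupled with $W$ so that
\[
\Bigl\|\sup_{t\le n}|S(t)-W(t)|\Bigr\|_q\ll\epsilon_n .
\]
\end{lemma}

\begin{proof}
By gluing, we may realise $S$, $(U_k)_{k\le n}$ and $\wt W$ on one space with $\|\max_{k\le n}|V_k-\wt W(k)|\|_q\ll\epsilon_n$. Let $E=\max_{k\le n}|\phi_k-k\bar\phi|$ and
\[
\omega=\max_{0\le k,l\le n}\ \sup_{t\in[l,l+1]}\frac{|\wt W(t)-\wt W(k)|}{\sqrt{1+|k-l|}} .
\]
By \eqref{eq:BDG} and Proposition~\ref{prop:moments}(b), $\|\omega\|_{2q}\ll\sqrt{\log n}$.

Let $t\le n$. Since $\phi\ge1$, there is $k<n$ with $\phi_k\le t\le\phi_{k+1}$. Then $l=\lfloor t/\bar\phi\rfloor$ satisfies $|k-l|\le1+E$. Hence
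\[
|S(t)-W(t)|\le\|v\|_\infty\max_{k<n}(\phi_{k+1}-\phi_k)+\max_{k\le n}|V_k-\wt W(k)|+\omega\sqrt{2+E}.
\]
By \eqref{eq:max}, the first term has $L^p$ norm $\ll n^{1/p}$. By H\"older's inequality and \eqref{eq:induced}, the last has $L^q$ norm $\ll\sqrt{\log n}\,(qn)^{1/4}$. Both are $\ll\epsilon_n$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:W} and~\ref{thm:P}}

It remains to replace $\mu$ by $\mu_M$. We do so by starting the orbit at a random time of order $n$, a form of shift-coupling~\cite{Tho}.

\begin{lemma}\label{lem:start}
We have $\cW(W_n,W)\ll n^{-1/2}\epsilon_n$ and $\Pi(W_n,W)\ll n^{-1/2}+(n^{-1/2}\epsilon_n)^{q/(q+1)}$.
\end{lemma}

\begin{proof}
Give $Y\times[0,\infty)$ the measure $\nu=(n\bar\phi)^{-1}\mu\times\mathrm{Leb}$. The sets
\[
\Omega=\{(y,s):s<\phi_n(y)\},\qquad\Omega'=\{(y,s):s<n\bar\phi\}
\]
both have measure one. Let $\widehat W_n(y,s)$ be the path $W_n$ evaluated at the point $\Psi_sy$. That is,
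\[
\widehat W_n(t)=n^{-1/2}\bigl(S(s'+nt)-S(s')\bigr),
\]
where $s'=s$ in continuous time and $s'=\lfloor s\rfloor$ for a map. Put $n'=n+\lceil n\bar\phi\rceil$.

By \eqref{eq:measure} and the invariance of $\mu$, the map $(y,s)\mapsto\Psi_sy$ sends the restriction of $\nu$ to each set $\{\phi_k\le s<\phi_{k+1}\}$ to $\mu_M/n$. So on $\Omega$ the path $\widehat W_n$ has the law of $W_n$.

Let $W_n'$ denote the path $\widehat W_n$ on $\Omega'$, where $s$ is independent of $y$. Apply Lemma~\ref{lem:time} on $[0,n']$, and take $s$ independent of the coupled pair $(S,W)$. Then $n^{-1/2}(W(s'+nt)-W(s'))$ is a copy of $W$, so
\begin{equation}\label{eq:shifted}
\cW_q(W_n',W)\ll n^{-1/2}\epsilon_{n'}\ll n^{-1/2}\epsilon_n .
\end{equation}

We now compare $W_n$ and $W_n'$. By \eqref{eq:induced},
\[
\Pi(W_n,W_n')\le\nu(\Omega\triangle\Omega')=(n\bar\phi)^{-1}\|\phi_n-n\bar\phi\|_1\ll n^{-1/2}.
\]
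On $\Omega\cup\Omega'$ we have $s+n\le\phi_{n'}(y)$, because $\phi\ge1$. So $\sup_t|\widehat W_n(t)|\le2n^{-1/2}S^*$, where
\[
S^*=\max_{k\le n'}|V_k|+\|v\|_\infty\max_{k<n'}\phi\circ F^k .
\]
By \eqref{eq:induced} and \eqref{eq:max}, $\|S^*\|_2\ll\sqrt n$. If $\Lip f\le1$ and $f(0)=0$, then Cauchy--Schwarz gives
\[
|\E f(W_n)-\E f(W_n')|\le\frac{2}{n^{3/2}\bar\phi}\int_Y|\phi_n-n\bar\phi|\,S^*\diff\mu\ll n^{-1/2}.
\]
Thus $\cW(W_n,W_n')\ll n^{-1/2}$ too. Combine these bounds with \eqref{eq:shifted} and \eqref{eq:metrics}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:W}}]
Take $q=2$ in Lemma~\ref{lem:start} and use \eqref{eq:eps}. In particular $W_n$ converges weakly to $W$, so $W$ is the Brownian motion of the WIP.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:P}}]
We choose $q$ in Lemma~\ref{lem:start} according to $p$.

If $p\le4$, take $q=2$. The rate is $n^{-(p-2)/(3p)}$ up to a power of $\log n$, which is $\ll n^{-(p-2)/(4p)}$.

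If $4<p<\infty$, take $q=p/2$, which is allowed for large $n$. The rate is $n^{-p/(4(p+2))}$ up to a power of $\log n$. This is $\ll n^{-(p-2)/(4p)}$ because $p^2>(p-2)(p+2)$.

If $p=\infty$, take $q=2+\log n$. Then $x=n^{-1/2}\epsilon_n$ satisfies $n^{-1/4}\le x\ll n^{-1/4}(\log n)^{3/4}$. Hence $x^{q/(q+1)}\le x\,n^{1/(4(q+1))}\le ex$.
\end{proof}

\section{Nonuniformly hyperbolic flows}\label{sec:hyp}

For invertible systems we only have to verify $(\star)$. One coboundary handles the observable and the roof function together.

\subsection{Setup}

Let $\Psi_t$ be a flow with the Lipschitz properties and the H\"older return time $r\ge1$ of Subsection~\ref{subsec:semi}. Let $T\colon X\to X$ be its return map. We assume the following, all of which is part of the definition of a nonuniformly hyperbolic flow of order $p$ in \cite[Section~6.1]{Pav}.
\begin{itemize}
\item There are $Y\subset X$, a countable partition $\{Y_j\}$ and a return time $\tau$ constant on each $Y_j$. The map $F=T^\tau\colon Y\to Y$ preserves a probability $\mu$, and $\tau\in L^p(\mu)$.
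\item Each $Y_j$ is partitioned into stable leaves, and $F$ maps leaves into leaves. Let $\bar\pi$ be the projection to the space of leaves. The quotient map $\bar F$, with invariant measure $\bar\pi_*\mu$, is full-branch Gibbs-Markov for the metric $\gamma^{s(y,y')}$, where $\gamma\in(0,1)$. Here $s(y,y')$ is the least $k\ge0$ such that $F^ky$ and $F^ky'$ lie in different partition elements.
\item A set $\wt Y\subset Y$ meets each leaf exactly once, with measurable projection $\pi\colon Y\to\wt Y$ along leaves.
\item Let $\beta_k(y)=\max\{i:\tau_i(y)\le k\}$, so that $\beta_k\le k$. For all $k\ge0$,
\begin{align}
d(T^ky,T^k\pi y)&\le C\gamma^k&&\text{for }y\in Y,\label{eq:stable}\\
d(T^ky,T^ky')&\le C\gamma^{s(y,y')-\beta_k(y)}&&\text{for }y,y'\in\wt Y.\label{eq:unstable}
\end{align}
\end{itemize}
The invariant measure is again \eqref{eq:measure}. Nonuniformly hyperbolic maps are included by taking $r\equiv1$ and $\Psi_t=T^{\lfloor t\rfloor}$.

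\begin{theorem}\label{thm:hyp}
The conclusions of Theorems~\ref{thm:W} and~\ref{thm:P} hold for nonuniformly hyperbolic flows and maps of order $p\in(2,\infty]$, for every $N\ge1$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:hyp}}

Let $u\in C^\eta(X,\R^{N+1})$ and $U$ be as in Section~\ref{sec:rates}. Following Sinai and Bowen~\cite{Sin,Bow}, define
\[
\chi(y)=\sum_{k\ge0}\bigl(u(T^ky)-u(T^k\pi y)\bigr).
\]
This is bounded by \eqref{eq:stable}. Separating the first $\tau(y)$ terms and using $\pi F\pi=\pi F$, we find
\[
\chi(y)=U(y)-U(\pi y)+\chi(Fy)-\chi(F\pi y).
\]
Identify the space of leaves with $\wt Y$, and let $\bar U=U+\chi\circ F$ on $\wt Y$. The identity above then reads $U=\bar U\circ\bar\pi+\chi-\chi\circ F$. Clearly $|\bar U|\ll\tau$.

Let $y,y'\in\wt Y\cap Y_j$ and $s=s(y,y')$. Since $\beta_\ell(y)=0$ for $\ell<\tau(y)$, estimate \eqref{eq:unstable} gives $|U(y)-U(y')|\ll\tau(y)\gamma^{\eta s}$. Next, $\chi(Fy)-\chi(Fy')$ is the sum over $k\ge0$ of
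\[
u(T^kFy)-u(T^k\pi Fy)-u(T^kFy')+u(T^k\pi Fy').
\]
We bound this expression in two ways.
\begin{itemize}
\item Pair the first term with the second and the third with the fourth. By \eqref{eq:stable}, the expression is $\ll\gamma^{\eta k}$.
\item Pair the first term with the third and the second with the fourth. We have $\beta_{\tau(y)+k}(y)\le k+1$ and $s(\pi Fy,\pi Fy')=s-1$. So by \eqref{eq:unstable}, the expression is $\ll\gamma^{\eta(s-1-k)}$.
\end{itemize}
Using the first bound for $k\ge s/2$ and the second for $k<s/2$, we get $|\chi(Fy)-\chi(Fy')|\ll\gamma^{\eta s/2}$. Therefore $|\bar U(y)-\bar U(y')|\ll\tau(y)\gamma^{\eta s/2}$. After halving $\eta$, this says that $[\bar U]\ll\tau$, so $[\bar U]\in L^p$. Hence $(\star)$ holds, and Section~\ref{sec:rates} applies unchanged.\qed

\end{document}
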